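\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Weighted Minimum Cut and Approximate Sorting of All Cuts\\ using $\tO(n)$ Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices has unknown nonnegative real edge weights, and an oracle tells us which of two cuts is lighter. With exact cut values, $\tO(n)$ queries find a minimum cut. With comparisons, Cohen-Addad et al.\ (STOC 2026) matched this for unweighted simple graphs, and Fox and Woodruff gave an $O(n^3)$ bound for general weights. We ask:
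\begin{quote}
Do weights make comparisons polynomially more expensive than values?
\end{quote}
They do not. We prove three results.
\begin{enumerate}[nosep]
\item An \textbf{exact minimum cut} can be found with $\tO(n)$ comparisons, for arbitrary real weights. This is optimal up to logarithmic factors.
\item With $\tO(n/\eps^2)$ comparisons one can \textbf{sort all cuts} up to a factor $1+\eps$. One run therefore gives $(1+\eps)$-approximations for max-cut, minimum bisection, all minimum $s$--$t$ cuts, and the best member of any other family of cuts.
\item Both rest on a \textbf{compression theorem}. With $\tO(m)$ comparisons, any $m$ cut values can be written, to inverse-polynomial precision, as known linear combinations of $O(\log^3 n)$ unknowns.
\end{enumerate}
These are bounds on query complexity. Our algorithms do not run in polynomial time.
\end{abstract}

\section{Introduction}

Let $G=(V,w)$ have $n$ vertices and unknown weights $w\ge0$ on the pairs of $V$. A \emph{cut} is a partition of $V$ into two nonempty sides. We name it by either side $S$, and write $\partial S$ for the pairs it separates. A \emph{comparison} of two cuts returns the sign of $w(\partial S)-w(\partial T)$.

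Cohen-Addad et al.~\cite{CDG26} introduced combinatorial optimization from comparisons, with minimum cut as the motivating problem. They asked whether the near-linear bounds known for value queries~\cite{RSW18,MN20} carry over. For unweighted simple graphs they showed that $\tO(n)$ comparisons suffice. For weighted graphs their general theorem gives $\tO(n^3)$. Fox and Woodruff~\cite{FW26} then achieved $O(n^3)$ in polynomial time, and proved a lower bound of $\Omega(n\log n)$. This leaves the question:
\begin{quote}
How many comparisons does it take to find a weighted minimum cut?
\end{quote}
The near-linear algorithms for value queries sample edges in proportion to their weights and build a sparsifier. With comparisons there is an obstacle: the outcomes of \emph{all} comparisons need not determine the weights up to scale, or even the heaviest edge at a vertex~\cite{CDG26}. We show that this ambiguity has only polylogarithmically many degrees of freedom at each scale. An algorithm can carry them along without ever resolving them.

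\subsection{Our Results}

Throughout, $\tO$ hides powers of $\log n$ only. No bound depends on the weights.

\subsubsection{Exact Minimum Cut}

\begin{theorem}[Weighted Minimum Cut]\label{thm:mincut}
There is a randomized algorithm that, for any nonnegative real weights, makes $\tO(n)$ comparisons and returns an exact minimum cut with probability at least $1-1/n$.
\end{theorem}

With the lower bound of~\cite{FW26}, the randomized comparison complexity of the problem is $\widetilde\Theta(n)$.

\subsubsection{Sorting All Cuts}

A sparsifier cannot be extracted from comparisons, since it would reveal ratios of cut values. The next theorem recovers its ordinal content, with a number of comparisons that matches the size of a Bencz\'ur--Karger sparsifier~\cite{BK15} up to logarithms.

\begin{theorem}[Approximate Sorting]\label{thm:sort}
For $\eps\in[1/n,1/2]$, there is a randomized algorithm that makes $\tO(n/\eps^2)$ comparisons and outputs a linear order $\preceq$ on the cuts of $G$. With probability at least $1-1/n$, all cuts $S,T$ satisfy
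\[
S\preceq T\quad\Longrightarrow\quad w(\partial S)\le(1+\eps)\,w(\partial T).
\]
\end{theorem}

For any family $\cF$ of cuts, its first and last members are then a $(1+\eps)$-approximate minimizer and maximizer. The family may be chosen after the queries.

\begin{table}[t]
\centering
\begin{tabular}{llc}
\toprule
\textbf{Problem}&\textbf{Past Work}&\textbf{This Paper}\\
\midrule
Min-cut, unweighted simple graphs&$\tO(n)$ \cite{CDG26}&$\tO(n)$\\
Min-cut, weights in $\{0,\dots,B\}$&$\tO(n^2+\min\{|E|B,nB^2\})$ \cite{FW26}&$\tO(n)$\\
Min-cut, real weights&$O(n^3)$ and $\Omega(n\log n)$ \cite{FW26}&$\tO(n)$\\
Best cut in a family, within $1+\eps$&$\tO(n^3)$, exact \cite{CDG26}&$\tO(n/\eps^2)$\\
\bottomrule
\end{tabular}
\caption{Numbers of comparisons. The earlier bound in the second row also hides $\log B$ factors. The earlier min-cut algorithms run in polynomial time.}
\end{table}

\subsubsection{Compressing Cut Values}

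Let $w(A,B)$ be the weight between disjoint sets $A$ and $B$. A \emph{quotient} of $G$ is a graph obtained by merging vertices. Its cuts are cuts of $G$, so they can be compared.

\begin{theorem}[Compression]\label{thm:compress}
Fix a constant $c$. Suppose we are given $m\le n^c$ pairs $(A_i,B_i)$ of disjoint vertex sets in a quotient of total weight $W$. A deterministic algorithm makes $\tO(m)$ comparisons and outputs a subspace of $\RR^m$ of dimension $O(\log^3n)$. The subspace contains a vector $x$ with $|x_i-w(A_i,B_i)|\le n^{-c}W$ for every $i$.
\end{theorem}

The idea is that many independent unknowns would produce a great many distinct cuts. Two of these must be almost tied under our current estimate of the weights, and comparing them is informative.

Compression lets us sample edges with suitable probabilities without knowing their weights. The result is a low-dimensional family of graphs, one of which is an accurate sample. Further comparisons make all surviving members agree approximately on the order of the cuts. We prove that such a family has well-connected parts \emph{common to all its members}. Contracting these parts repeatedly exposes every scale of the graph, and both main theorems follow.

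We do not optimize the logarithmic factors, which are large. As in the general query bound of~\cite{CDG26}, the computation between queries enumerates all cuts. Whether $\tO(n)$ comparisons and polynomial time can be achieved together remains open.

\paragraph{Organization.}
Section~\ref{sec:compress} proves the compression theorem. Section~\ref{sec:tools} gives the sampling and ordering primitives, and Section~\ref{sec:contract} the contraction procedure. Section~\ref{sec:main} proves Theorems~\ref{thm:sort} and~\ref{thm:mincut}. Three technical proofs appear in the appendix.

\subsection{Related Work}

\textbf{Comparison Oracles:}
The closest works are~\cite{CDG26,FW26}. Global Subspace Learning~\cite{CDG26} derives linear equations from exact ties, and~\cite{FW26} uses it to simulate comparisons when weights are small integers. Theorem~\ref{thm:compress} instead constructs approximate ties, at a cost independent of the weights. Our landmark lemma adapts the sample-and-infer method of Kane, Lovett, Moran and Zhang~\cite{KLMZ17}, and the sieving algorithm of~\cite{CDG26}, to an approximate linear model. Balcan, Vitercik and White~\cite{BVW16} learn to predict comparisons for several classes of set functions, including cut functions. Their guarantees are over a distribution of sets.

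\textbf{Minimum Cuts:}
Near-linear value-query algorithms are due to Rubinstein, Schramm and Weinberg~\cite{RSW18} for simple graphs and to Mukhopadhyay and Nanongkai~\cite{MN20} for weighted graphs. Alternating sampling with contraction follows their approach and that of~\cite{BK15}. Our last step uses Karger's tree packing~\cite{Kar00} and the search over pairs of paths from~\cite{MN20,GMW21}. Our only change there is that one graph selects the candidates while another is minimized.

\textbf{Other Tools:}
Lemma~\ref{lem:rank} is in the spirit of quadratic inverse Littlewood--Offord theorems~\cite{Cos13,Ngu12}, but has a stronger hypothesis and an elementary proof. Cutting an ellipsoid only along wide directions appears in contextual pricing~\cite{CLP20}. We also use barycentric spanners~\cite{AK08}, sensitivity sampling~\cite{LS10}, and the determinant potential from linear bandits~\cite{DHK08}.

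\section{Compressing Cut Values}\label{sec:compress}

We begin with conventions. Logarithms are binary, and $n$ always counts the vertices of the original graph. We assume that $n$ exceeds a large constant, since otherwise we can sort all cuts. An algorithm stops if it exceeds its stated query budget.

We may assume that all weights are positive. Indeed, break ties between cuts by $|\partial S|$. The answers are then those of the weights $w_e+\zeta$, for every sufficiently small $\zeta>0$. Our guarantees for these weights pass to $w$ as $\zeta\to0$, because the distribution of the output does not depend on $\zeta$.

\begin{fact}\label{fact:basis}
\begin{enumerate}[label=(\roman*),nosep]
\item Any finite set of vectors contains a basis of its span in which every member has coefficients in $[-1,1]$.
\item If $L\subseteq\RR^N$ is a subspace of dimension $d$, then $\sum_{b=1}^N\max\{|y_b|:y\in L,\ \|y\|_1\le1\}\le d$.
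\end{enumerate}
\end{fact}
\begin{proof}
For (i), take a basis of maximum volume and use Cramer's rule. For (ii), choose such a basis $u_1,\dots,u_d$ from the $\ell_1$ unit ball of $L$. Then $|y_b|\le\sum_i|(u_i)_b|$ throughout the ball. Sum over $b$.
\end{proof}

\subsection{Few Cut Values Force Low Rank}

\begin{lemma}[Rank Lemma]\label{lem:rank}
Assign a vector $v_e$ in a normed space to each pair $e$ of an $r$-element set, and let $v(S)=\sum_{e\in\partial S}v_e$. Suppose that the $2^r$ subsets fall into $M$ classes, with $\|v(S)-v(T)\|\le\tau$ inside each class, where $\tau>0$. Then some subspace of dimension at most $4\log^2M$ is within distance $2r^2\tau$ of every $v_e$.
\end{lemma}
\begin{proof}
First fix a vertex $u$. For $A\not\ni u$ we have $2\sum_{a\in A}v_{ua}=v(A)+v(\{u\})-v(A+u)$. So the sums $\sum_{a\in A}v_{ua}$ fall into $M^2$ classes of diameter at most $\tau$. Take a maximal set $I\not\ni u$ such that the sums over the subsets of $I$ are pairwise more than $\tau$ apart. Then $|I|\le2\log M$. For any other $a$, two distinct subsets of $I+a$ have sums within $\tau$, and exactly one of them contains $a$. Thus every $v_{ua}$ is within $\tau$ of $Z_u=\operatorname{span}\{v_{ui}:i\in I\}$.

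Start with $Y_0=0$. While some pair $a_ib_i$ has its vector farther than $2r^2\tau$ from $Y_{i-1}$, set $Y_i=Y_{i-1}+Z_{a_i}+Z_{b_i}$. The chosen pairs are vertex-disjoint. It suffices to show that their number $s$ is at most $\log M$.

We build a binary tree of sets. Start from $\emptyset$, and process $i=s,s-1,\dots,1$. For a set $T$ avoiding $a_i$ and $b_i$,
\[
\bigl(v(T+a_i+b_i)-v(T+a_i)\bigr)-\bigl(v(T+b_i)-v(T)\bigr)=-2v_{a_ib_i}.
\]
So one of the two differences is farther than $2r^2\tau$ from $Y_{i-1}$. Let its two sets be the children of $T$.

Consider two leaves that diverge at step $i$. The subsequent steps add only vertices $a_j,b_j$ with $j<i$. They change $v(\cdot)$ by a signed sum of at most $\binom r2$ vectors, each within $\tau$ of $Y_{i-1}$. The two leaves therefore have vectors more than $r^2\tau$ apart, and lie in different classes. Hence $2^s\le M$.
\end{proof}

\subsection{Compressing a Small Quotient}

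\begin{lemma}\label{lem:small}
Consider a quotient with $r$ vertices and total weight $W$, and let $\delta\in(0,1/2)$. With $O(r^4\log(r/\delta))$ comparisons we can find a set $B$ of $O(\log^2(r/\delta))$ pairs, and coefficients $\beta_{e,b}\in[-1,1]$, such that $|w_e-\sum_{b\in B}\beta_{e,b}w_b|\le\delta W$ for every pair $e$.
\end{lemma}
\begin{proof}
Assume $r\ge3$. Put $D=\binom r2$, $x=w/W\in[0,1]^D$ and $\rho=\delta/(16r^2D^2)$. We maintain an ellipsoid $E$, with center $c$, that contains the cube $Q=x+[-\rho/D,\rho/D]^D$. Initially $E$ is the ball of radius $2\sqrt D$ about the origin. Write $\|a\|_E=\max_{y\in E}\ip{a,y-c}$, and let $\chi_S$ be the indicator vector of $\partial S$. Apply these rules while possible.
\begin{enumerate}[nosep]
\item If $|c_e|>2$ for some $e$, cut $E$ by the violated constraint $\pm y_e\le2$.
\item Otherwise, look for cuts $S,T$ such that $a=\chi_S-\chi_T$ has $|\ip{a,c}|\le\rho$ and $\|a\|_E>4D\rho$. Compare them, and name them so that $\ip{a,x}\le0$. Cut $E$ by $\ip{a,y}\le\rho$.
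\end{enumerate}
Both constraints hold on $Q$. Each implies $\ip{a,y-c}\le\|a\|_E/(2D)$ for its normal $a$. The part of $E$ in such a halfspace lies in an ellipsoid of volume $e^{-\Omega(1/D)}\operatorname{vol}(E)$, by the shallow-cut update~\cite[Section 3.3]{GLS88}. Since $Q\subseteq E$ throughout, there are $O(D^2\log(D/\rho))$ steps.

At the end, all values $\ip{\chi_S,c}$ lie in $[-2D,2D]$. Group the cuts by intervals of length $\rho$, and use one more class for the two trivial subsets. This gives $O(D/\rho)$ classes of $\|\cdot\|_E$-diameter at most $4D\rho$. Apply Lemma~\ref{lem:rank} to the coordinate vectors $v_e$. We obtain a subspace $Y$ of dimension $O(\log^2(r/\delta))$, and $y_e\in Y$ with $\|v_e-y_e\|_E\le\Gamma:=8r^2D\rho$. As $x\in E$,
\[
|x_e-c_e-\ip{y_e,x-c}|\le\Gamma .
\]
So, up to error $\Gamma$, the number $x_e$ is a fixed linear function of the known vector $(c_e,y_e)\in\RR\times Y$. Choose $B$ and the coefficients by applying Fact~\ref{fact:basis}(i) to these vectors. The total error is at most $(D+1)\Gamma\le\delta$.
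\end{proof}

\subsection{Proof of the Compression Theorem}

The sets $A_i,B_i$ may overlap arbitrarily, so they need not fit in one small quotient. We combine them along a binary tree.

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Let $k=\lceil C\log^3n\rceil$ for a large constant $C$. A \emph{frame} is a partition of the vertices into at most $2k+1$ cells, with at most $k$ marked pairs of cells. Take a binary tree with $m$ leaves and height $t=O(\log n)$. Leaf $i$ gets the frame with cells $A_i$, $B_i$ and the remainder, in which $(A_i,B_i)$ is marked.

At an internal node, the common refinement of the two child frames has $r\le(2k+1)^2$ cells. Apply Lemma~\ref{lem:small} to this quotient with $\delta=n^{-c}(2q)^{-t}$, where $q=k(2k+1)^2$. Since $\log(r/\delta)=O(\log n\log k)$, the lemma returns at most $k$ pairs. Mark them and merge all unused cells. This is the frame of the node.

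A marked weight of a child is a sum of at most $(2k+1)^2$ weights in the refinement. It is therefore within $q\delta W$ of a known combination of the parent's marked weights, with coefficients of $\ell_1$-norm at most $q$. Composing along the path to the root expresses each $w(A_i,B_i)$ through the root's marked weights. The error is at most $(q+\dots+q^t)\delta W\le n^{-c}W$. Letting these at most $k$ weights vary defines the subspace. Each of the $m-1$ internal nodes uses $\polylog n$ comparisons.
\end{proof}

\section{Sampling and Ordering without Values}\label{sec:tools}

\subsection{Sampling Edges}

The first primitive produces a reweighted random sample $h$ of the edges. The algorithm learns a low-dimensional space containing $h$, but not $h$ itself. The proof is in Appendix~\ref{app:sample}.

\begin{lemma}[Sampling Lemma]\label{lem:sample}
There are $d=O(\log^3n)$ and $\Lambda=O(\log^6n)$ such that the following holds. Let $F$ be a given set of pairs in a quotient with $r$ vertices and total weight $W$. Put $M=w(F)+n^{-20}W$, and let $\max(r,\Lambda)\le m\le n^6$. With $\tO(m)$ comparisons we can find a subspace $L\subseteq\RR^F$ of dimension at most $d$ that contains a random vector $h\ge0$ with these properties.
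\begin{enumerate}[label=(\roman*),nosep]
\item On an event $\cE$ of probability at least $1-n^{-10}$, we have $h(F)\le3M$.
\item For each fixed $F'\subseteq F$, $\theta\in(0,1)$ and $t\ge1$,
\[
\Pr\Bigl[\cE\text{ and }|h(F')-w(F')|>\theta\,w(F')+\frac{t\Lambda M}{\theta m}\Bigr]\le e^{-t}.
\]
\end{enumerate}
\end{lemma}

The dimension $d$ does not depend on $m$. We may therefore choose the accuracy of the sample as a function of $d$.

\subsection{Landmarks}

The second primitive takes a space of candidate objective functions. It makes those that fit the comparisons agree on the order of all cuts.

\begin{lemma}[Landmark Lemma]\label{lem:landmark}
Let $\Phi$ be a known $k$-dimensional space of real functions on the cuts of an $r$-vertex quotient. Let $\eps\le1/10$ and $R\ge2$, with $k,R,1/\eps\le n^{O(1)}$. There is $\eta=\Theta(\eps/\sqrt{k\log n})$, with $\eta\le\eps$, for which the following holds.

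With $\tO(rk/\eps^2)$ comparisons, and failure probability at most $n^{-10}$, we can find a list of $\tO(rk/\eps^2)$ \emph{landmark} cuts sorted by $w$, and assign a landmark $T(S)$ to every cut $S$. Call $\varphi\in\Phi$ \emph{consistent} if it is positive, $\max\varphi\le R\min\varphi$, and $\varphi(T)\le(1+\eta)\varphi(T')$ whenever $T$ precedes $T'$ in the list. Then every consistent $\varphi$ and every cut $S$ satisfy
\begin{equation}\label{eq:landmark}
|\varphi(S)-\varphi(T(S))|\le\eps\,\varphi(T(S)).
\end{equation}
\end{lemma}

Order the cuts by the positions of their landmarks, breaking ties arbitrarily. For every consistent $\varphi$, this linear order satisfies
\begin{equation}\label{eq:order}
S\preceq S'\quad\Longrightarrow\quad\varphi(S)\le\tfrac{(1+\eps)(1+\eta)}{1-\eps}\,\varphi(S')\le(1+4\eps)\,\varphi(S').
\end{equation}

\begin{proof}
Apply Fact~\ref{fact:basis}(i) to the evaluation functionals on $\Phi$. This gives known vectors $a_S\in[-1,1]^k$ with $\varphi(S)=\ip{a_S,p}$, where $p$ lists the values of $\varphi$ on $k$ fixed cuts. Put $m=\lceil Ck\eps^{-2}\log n\rceil$ and $\eta=m^{-1/2}$. Whenever we sort, we break ties by one fixed rule.

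For a sorted list $S_1,S_2,\dots$, define
\[
\Delta_i=a_{S_{i+1}}-a_{S_i},\qquad A_j=\frac{I}{kR^2}+\sum_{i<j}\Delta_i\Delta_i^\top,\qquad\|y\|_A=\sqrt{y^\top Ay}.
\]
Say that $S_j$ \emph{covers} $S$ if $\|a_S-a_{S_j}\|_{A_j^{-1}}\le\eps/3$. In each round, draw $m$ independent uniform cuts from those still unassigned, and sort them. Assign each covered cut to a member that covers it. Finally, merge the lists of all rounds.

\emph{Correctness.} Let $\varphi$ be consistent and let $S_j$ cover $S$. Put $u_i=\min_{i\le i'\le j}\varphi(S_{i'})$. These positive numbers are nondecreasing and end at $\varphi(S_j)$. Also $0\le\varphi(S_i)-u_i\le\eta\varphi(S_j)$. Hence the vector $(\ip{\Delta_i,p})_{i<j}$ has Euclidean norm at most $(1+\eta\sqrt m)\varphi(S_j)=2\varphi(S_j)$. Since $\|p\|_2\le\sqrt k\,R\,\varphi(S_j)$, we get $\|p\|_{A_j}\le3\varphi(S_j)$. Cauchy--Schwarz gives~\eqref{eq:landmark}.

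\emph{Progress.} Consider any sorted list of $m+1$ cuts. We have
\[
\det A_{j+1}=\bigl(1+\|\Delta_j\|_{A_j^{-1}}^2\bigr)\det A_j,\qquad\frac{\det A_{m+1}}{\det A_1}\le(1+4mk^2R^2)^k.
\]
So at most $O(k\eps^{-2}\log(mkR))\le m/4$ indices have $\|\Delta_j\|_{A_j^{-1}}>\eps/3$. Add an independent extra draw to a round, ordering repeated cuts at random. Its position among the $m+1$ draws is uniform. With probability at least $1/2$, it is neither first nor immediately after such an index. In that case its predecessor covers it, in the list of the other $m$ draws. Thus each round halves the number of unassigned cuts in expectation, and $r+\lceil10\log n\rceil$ rounds suffice.
\end{proof}

\section{Contraction from Comparisons}\label{sec:contract}

\subsection{Graphs with a Common Cut Order}

Fix a set $U$ of $r\ge2$ vertices, with $r\le n$, and one more vertex $z$. Later, $z$ will stand for all vertices of negligible degree. For a weighting $h$ of the pairs of $U+z$, let $h_U$ be its restriction to $U$. Let $\lambda_h(u,v)$ be the minimum $u$--$v$ cut value in $h_U$. With $d$ from Lemma~\ref{lem:sample} and a large constant $C$, set
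\[
\sigma=\frac1{Cd\log^2n},\qquad\alpha=\sigma^4,\qquad\beta=\sigma^{16},\qquad\gamma=(\beta/30)^2.
\]

\begin{lemma}[Structure Lemma]\label{lem:structure}
Let $\cK$ be a family of nonnegative weightings of total weight $1$, contained in a space of dimension $d$. Suppose there is a linear order on the cuts of $U+z$ with
\begin{equation}\label{eq:common}
S\preceq S'\quad\Longrightarrow\quad h(\partial S)\le h(\partial S')+\gamma\quad\text{for all }h\in\cK.
\end{equation}
Suppose also that $h(\partial z)\le\gamma$ for some $h\in\cK$. Then at least one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item Some distinct $u,v\in U$ have $\lambda_h(u,v)\ge\gamma$ for all $h\in\cK$.
\item There is a partition of $U+z$, with $z$ alone in its part, such that for all $h\in\cK$: the weight between parts is at most $1/4$, and $\lambda_h(u,v)\ge\gamma/r$ whenever $u,v$ share a part.
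\end{enumerate}
\end{lemma}

We need the following estimate, proved in Appendix~\ref{app:split}.

\begin{lemma}\label{lem:split}
Let $D$ be a signed weighting on $N\ge2$ points with $|D(\partial S)|\le\delta$ for all $S$. Starting from a set of points, repeatedly split a current part in two. If the splits are $(A_b,B_b)$, then $\sum_b|D(A_b,B_b)|=O(\delta\log^2N)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Assume that (a) fails. Let $S^\circ$ be the last cut with $h^\circ(\partial S^\circ)\le10\gamma$ for some $h^\circ\in\cK$, and fix such an $h^\circ$. Call $S$ \emph{low} if $S\preceq S^\circ$. The cut $\{z\}$ is low, and every low cut has $h^\circ$-value at most $11\gamma$. Every other cut $S$ has $h(\partial S)\ge\max\{10\gamma,\,h(\partial z)-\gamma\}$ for all $h\in\cK$.

For $\emptyset\ne A\subsetneq U$ we have $2h_U(\partial A)=h(\partial A)+h(\partial(A+z))-h(\partial z)$. Consequently,
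\begin{equation}\label{eq:low}
\text{if $h_U(\partial A)<\gamma$ for some $h\in\cK$, then $A$ or $A+z$ is low.}
\end{equation}
As (a) fails, every pair of vertices of $U+z$ is separated by a low cut.

\medskip\noindent\emph{Step 1: every low cut has value at most $\beta$ in every $h\in\cK$.}
Suppose some low cut has $h$-value greater than $\beta$. By~\eqref{eq:common}, every cut of $h$-value at most $\beta/2$ precedes it, and so is low. At most $8/\beta$ vertices have $h$-degree above $\beta/4$. Divide the others into at most $9/\beta$ groups, each with sum of $h$-degrees at most $\beta/2$. Every nonempty subset of a group is low.

A uniformly random subset of a group separates each pair touching the group with probability $1/2$. So these pairs have $h^\circ$-weight at most $22\gamma$. Each of the at most $32/\beta^2$ remaining pairs lies in a low cut, so it has $h^\circ$-weight at most $11\gamma$. The total weight of $h^\circ$ is then at most $198\gamma/\beta+352\gamma/\beta^2<1$, a contradiction.

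In particular, in every $h\in\cK$, each pair has weight at most $\beta$, and $h(\partial z)\le\beta$.

\medskip\noindent\emph{Step 2: after rescaling, all members agree on small cuts.}
Call $v\in U$ a \emph{hub} if its degree exceeds $\alpha$ in some member. By Fact~\ref{fact:basis}(ii), $\sum_e\sup_{h\in\cK}h(e)\le d$. So there are at most $2d/\alpha$ hubs. In any member, the pairs among the hubs and $z$ weigh at most $2d^2\beta/\alpha^2+\beta\le1/2$. Let $Y$ be the set of non-hubs in $U$, and define
\[
a_h=\sum_{v\in Y}h(\partial v)\in[1/2,2],\qquad\tilde h=h/a_h .
\]
We claim that for all $h,g\in\cK$ and all cuts $S$,
\begin{equation}\label{eq:pinned}
\tilde h(\partial S)\le\sigma\quad\Longrightarrow\quad|\tilde h(\partial S)-\tilde g(\partial S)|\le45\sigma^2.
\end{equation}

Let $X$ contain each vertex of $Y$ independently with probability $\rho\le2\sigma$. The mean of $h(\partial X)$ is within $2\rho^2$ of $\rho a_h$. By the Efron--Stein inequality, its variance is at most $\frac14\sum_{v\in Y}h(\partial v)^2\le\alpha$. The same holds for $g$. By Chebyshev's inequality, some outcome $X_\rho$ has both $\tilde h(\partial X_\rho)$ and $\tilde g(\partial X_\rho)$ within $4\rho^2+4\sqrt\alpha\le20\sigma^2$ of $\rho$. If $\rho>20\sigma^2$, this set is nonempty and is therefore a cut.

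Write $s=\tilde h(\partial S)$. For $\rho=s+23\sigma^2$ we have $h(\partial X_\rho)>h(\partial S)+\gamma$. Hence $S\preceq X_\rho$, and $\tilde g(\partial S)\le\rho+20\sigma^2+2\gamma\le s+45\sigma^2$. The lower bound is trivial if $s\le45\sigma^2$. Otherwise take $\rho=s-23\sigma^2$. Then $X_\rho\preceq S$, and the same calculation gives $\tilde g(\partial S)\ge s-45\sigma^2$. This proves~\eqref{eq:pinned}.

\medskip\noindent\emph{Step 3: the partition.}
Start with the parts $U$ and $\{z\}$. While some $A\subset U$ splits a part and has $g_U(\partial A)<\gamma/r$ for some $g\in\cK$, refine the partition by $A$. The final partition has the connectivity property in (b).

Fix $h\in\cK$. The $\tilde h$-weight between parts starts at most $2\beta$. By~\eqref{eq:low} and Step 1, each refinement adds at most $2\beta$. Suppose it ever exceeds $\sigma/2$, and stop at the first such time. It is then at most $\sigma$, so~\eqref{eq:pinned} applies to every union of current parts.

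Let $(A_b,B_b)$ be the splits of individual parts made so far. There are fewer than $r$ of them. Apply Lemma~\ref{lem:split}, with the current parts as points. For each $g\in\cK$, the vector $\bigl((\tilde h-\tilde g)(A_b,B_b)\bigr)_b$ has $\ell_1$-norm $O(\sigma^2\log^2n)$. These vectors lie in a space of dimension at most $d$. So Fact~\ref{fact:basis}(ii) gives
\[
\sum_b\sup_{g\in\cK}\bigl|(\tilde h-\tilde g)(A_b,B_b)\bigr|=O(d\sigma^2\log^2n).
\]
For each $b$, the member $g$ that caused the split has $\tilde g(A_b,B_b)\le2\gamma/r$. Therefore
\[
\sigma/2-2\beta\le\sum_b\tilde h(A_b,B_b)\le2\gamma+O(d\sigma^2\log^2n).
\]
This is false when $C$ is large. So the final $h$-weight between parts is at most $\sigma\le1/4$.
\end{proof}

\subsection{The Contraction Sequence}

Real weights may occupy as many as $n$ different scales, so we cannot spend $n$ comparisons on each. Each round below works only with the vertices of large degree.

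\begin{lemma}[Contraction Lemma]\label{lem:contract}
There is an integer $P=\polylog n$ such that the following holds. With $\tO(n)$ comparisons, and failure probability at most $n^{-5}$, we can find quotients $G=G_0,G_1,\dots,G_K$, where $K<n$ and $G_K$ is a single vertex. Round $j$ obtains $G_{j+1}$ from $G_j$ by merging vertices within a known set of $r_j$ vertices. If $W_j$ is the total weight of $G_j$, then:
\begin{enumerate}[label=(\roman*),nosep]
\item every cut of $G_j$ separating two vertices merged in round $j$ has value at least $W_j/(Pr_j)$;
\item $W_{j+P}\le W_j/2$;
\item $\sum_jr_j=\tO(n)$.
\end{enumerate}
For $j\ge K$ we set $G_j=G_K$ and $W_j=r_j=0$.
\end{lemma}
\begin{proof}
We keep the current vertices sorted by degree, using $O(n\log n)$ comparisons overall. In round $j$, try $r=2,4,8,\dots$, capped at the number of vertices, until the following trial succeeds.
\begin{enumerate}
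\item Let $U$ consist of the $r$ vertices of largest degree. Draw $\Theta(\log n)$ uniformly random subsets of the other vertices. The trial fails if a nonempty one has a cut value above the maximum degree.
\item Merge the vertices outside $U$ into $z$, obtaining a graph $G'$ of total weight $W'$. If there are none, let $z$ be an isolated dummy vertex. Its cut is then the smallest, so comparisons in $G'$ can still be simulated.
\item Apply Lemma~\ref{lem:sample} to all pairs of $G'$, with $m=r\polylog n$. Let $L$ be the resulting space.
\item Apply Lemma~\ref{lem:landmark} to the functions $S\mapsto c+h(\partial S)$, for $c\in\RR$ and $h\in L$, with $R=2$ and $\eps=\gamma/8$. Define the known set
\[
\cK=\{h\in L:\ h\ge0,\ \|h\|_1=1,\ 1+h(\partial\,\cdot)\text{ is consistent}\}.
\]
\item If conclusion (b) of Lemma~\ref{lem:structure} holds for $\cK$, merge each part within $U$. Otherwise, if (a) holds, merge its pair. If neither holds, the trial fails.
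\end{enumerate}
Only the merges of step 5 are kept in $G_{j+1}$. By~\eqref{eq:order}, the family $\cK$ satisfies~\eqref{eq:common}.

\emph{The true sample.} Let $h^*$ be the vector of Lemma~\ref{lem:sample}, scaled to total weight $1$. Let $\eta$ be the parameter in step 4; it is at least $1/\polylog n$ regardless of $m$. Apply part (ii) of that lemma with $\theta=\Theta(\eta)$ and $t=O(r+\log n)$ to all cuts and to the set of all pairs. Apply it with $\theta=1/2$ and $t=O(\log n)$ to one minimum $u$--$v$ cut of $w_U$, for each $u,v\in U$. For a suitable $m=r\polylog n$, with probability $1-O(n^{-10})$, all $S,u,v$ satisfy
\begin{equation}\label{eq:true}
\Bigl|h^*(\partial S)-\frac{w(\partial S)}{W'}\Bigr|\le\frac\eta2,\qquad\lambda_{h^*}(u,v)\le\frac{4\lambda_w(u,v)}{W'}+\frac{\gamma}{2r}.
\end{equation}
The first bound shows that $h^*\in\cK$.

\emph{The test in step 1.} Let $x$ be the weight of the pairs of $G_j$ not contained in $U$. A random subset has mean cut value $x/2$ and value at most $x$. So its value is at least $x/4$ with probability at least $1/3$. The maximum degree is at most $W'$. Thus, except with probability $n^{-10}$, passing the test implies $W_j\le W'+x\le5W'$. We condition on all these events for the $O(n\log n)$ trials.

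\emph{Proof of (i).} By~\eqref{eq:true}, merged vertices have $\lambda_w\ge\gamma W_j/(40r)$ in case (b), and $\lambda_w\ge\gamma W_j/40$ in case (a). These bounds hold in the subgraph induced by $U$, and so in $G_j$.

\emph{Proof of (ii).} The weight between the parts of a partition is twice the mean cut value of a random union of parts. So in case (b), by~\eqref{eq:true}, the true weight between parts is at most $W'/2$. Hence $W_{j+1}\le W_j-W'/2\le0.9W_j$.

Now consider the rounds from $j$ onward after which the weight still exceeds $0.9W_j$. Each is of type (a), and merges two vertices of degree at least $\gamma W_j/50$. There are at most $100/\gamma$ such vertices, and each of these rounds reduces their number. So the weight falls by a factor $0.9$ within $O(1/\gamma)$ rounds. Both (i) and (ii) hold with $P=O(1/\gamma)$.

\emph{Termination and (iii).} Call a vertex of $G_j$ \emph{active} if its degree is at least $\gamma W_j/n^2$. Suppose $U$ contains all active vertices. The other degrees sum to at most $\gamma W_j/n$, while the maximum degree is at least $2W_j/n$. So step 1 passes and $w(\partial z)\le\gamma W'/2$. Then $h^*(\partial z)\le\gamma$, and the trial succeeds by Lemma~\ref{lem:structure}. Thus the successful value $r_j$ is at most twice the number of active vertices.

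Fewer than $2n$ vertices ever exist, and each has a fixed degree $y$ during its life. It is active only when $y\le W_j\le yn^2/\gamma$. By (ii), this lasts $O(P\log n)$ rounds. This proves (iii). Round $j$ uses $\tO(r_j)$ comparisons, so the total is $\tO(n)$.
\end{proof}

\section{Sorting All Cuts and Finding a Minimum Cut}\label{sec:main}

Fix a sequence as in Lemma~\ref{lem:contract}. The \emph{level} of a cut $S$ of $G$ is the first round $j$ that merges vertices from its two sides. Then $S$ is a cut of $G_j$, and
\begin{equation}\label{eq:level}
w(\partial S)\ge W_j/(Pr_j)\ge W_j/(Pn).
\end{equation}

\subsection{A Sparsifier for Each Level}

Put $J=P\lceil20\log n\rceil$, so that $W_{j+J}\le n^{-20}W_j$. Call a vertex of $G_j$ \emph{idle} if it takes part in no merge during rounds $j,\dots,j+J-1$. The pairs touching idle vertices weigh at most $W_{j+J}$. Let $G^j$ be $G_j$ with all idle vertices merged. It has at most $N_j+1$ vertices, where
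\[
N_j=r_j+\dots+r_{j+J-1},\qquad\sum_jN_j=\tO(n).
\]

We use the cut-counting theorem of Fung, Hariharan, Harvey and Panigrahi~\cite{FHHP19}. Suppose the endpoints of every edge in a set $F$ have connectivity at least $\kappa$. Then, for $a\ge1$, the cuts of value at most $a\kappa$ give at most $n^{O(a)}$ distinct sets $\partial S\cap F$. Their bound is $n^{2a}$ for integer weights, and the form stated here follows by scaling and rounding.

\begin{lemma}\label{lem:window}
Let $j<K$ and $\eta\in[n^{-2},1)$. With $\tO(N_j/\eta^2)$ comparisons we can find a space $L_j$ of weightings of $G^j$, of dimension at most $Jd$. With probability at least $1-n^{-8}$, it contains a weighting $h\ge0$ such that every cut $S$ of $G^j$ satisfies
\[
|h(\partial S)-w(\partial S)|\le\tfrac\eta8\,w(\partial S)+n^{-15}W_j .
\]
\end{lemma}
\begin{proof}
For $j\le i<\min(j+J,K)$, let $F_i$ be the set of pairs of non-idle vertices first put together in round $i$. Then $w(F_i)\le W_i$, and the pairs in no $F_i$ weigh at most $n^{-20}W_j$. A cut of $G^j$ that separates a pair of $F_i$ has level between $j$ and $i$. By~\eqref{eq:level}, its value is at least $\kappa_i:=W_i/(PN_j)$.

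Put $\theta=\eta/(16J)$. Apply Lemma~\ref{lem:sample} to each $F_i$ with $m=\Theta(\Lambda PN_j\theta^{-2}\log n)$, obtaining a space and a vector $h_i$. Let $L_j$ be the sum of these spaces, and let $h=\sum_ih_i$.

If $W_i<n^{-20}W_j$, then both $w(F_i)$ and $h_i(F_i)$ are $O(n^{-20}W_j)$. Otherwise $M\le2W_i$ in Lemma~\ref{lem:sample}. For $a=1,2,4,\dots$, the cuts with values in $[a\kappa_i,2a\kappa_i]$ give $n^{O(a)}$ sets $F'=\partial S\cap F_i$. Apply part (ii) of that lemma to each, with $t$ a large constant times $a\log n$. Our choice of $m$ makes the additive term at most $\theta a\kappa_i$. By a union bound, with probability $1-O(n^{-10})$, every cut satisfies
\[
|h_i(\partial S)-w(\partial S\cap F_i)|\le2\theta\,w(\partial S).
\]
Cuts of value below $\kappa_i$ miss $F_i$ and have no error. Summing over the at most $\min(J,n)$ indices $i$ proves the lemma.
\end{proof}

For each $j<K$, we apply Lemma~\ref{lem:landmark} in $G^j$ to the functions $S\mapsto c+h(\partial S)$, for $c\in\RR$ and $h\in L_j$, with $R=n^6$. This space has dimension at most $Jd+1$. So we know in advance a lower bound $\eta=\eps/\polylog n$ on the parameter of that lemma, and we build $L_j$ with this $\eta$. Over all levels, there are $\tO(n/\eps^2)$ comparisons and landmarks. Everything succeeds with probability at least $1-1/n$, which we now assume.

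\subsection{Approximate Sorting}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
We may assume $\eps\le1/10$. Fix $j$, let $h$ be as in Lemma~\ref{lem:window}, and put $c=n^{-5}W_j$. The function $c+h(\partial S)$ is within a factor $1\pm\eta/4$ of $c+w(\partial S)$. It is therefore consistent. By~\eqref{eq:landmark}, every cut $S'$ of $G^j$ satisfies
\[
|w(\partial S')-w(\partial T(S'))|\le O(\eps)\bigl(c+w(\partial S')\bigr).
\]

Let $S$ be a cut of $G$ of level $j$. Move all idle vertices of $G_j$ to one side. The result $S'$ still separates two vertices merged in round $j$, so it is a cut of $G^j$. The value changes by at most $n^{-20}W_j$. Assign to $S$ the landmark $T(S')$. By~\eqref{eq:level}, its value is $(1\pm O(\eps))\,w(\partial S)$.

Finally, sort the landmarks of all levels together, and order the cuts of $G$ by their landmarks. Then $S\preceq T$ implies $w(\partial S)\le(1+O(\eps))\,w(\partial T)$. Dividing $\eps$ by a constant at the outset completes the proof.
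\end{proof}

\subsection{Exact Minimum Cut}

To pass from approximate to exact, it suffices to have one explicit graph in which a true minimum cut is nearly minimum. That graph need not approximate $G$. The next lemma is proved in Appendix~\ref{app:guide}.

\begin{lemma}[Guided Search]\label{lem:guide}
Let $g\ge0$ be a known weighting of a quotient, with minimum cut value $\mu>0$. Let $X$ be a fixed, unknown cut with $g(\partial X)\le1.1\mu$. With $\tO(n)$ comparisons, and failure probability at most $n^{-10}$, we can find a cut of $w$-value at most $w(\partial X)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mincut}]
Run the construction above with $\eps=1/100$. Let $X$ be a minimum cut of $G$, and let $j$ be its level. By~\eqref{eq:level}, every cut has value at least $W_j/(Pn)>W_{j+J}$. So $G_{j+J}$ is a single vertex. It follows that $j\ge K-J$ and $G^j=G_j$. We run the procedure below for each of the last $J$ levels, and return the best cut found. It suffices to analyze the level of $X$.

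Let $\cK$ be the set of $g\in L_j$ such that $g\ge0$ and $g(\partial\,\cdot)$ is consistent. Call a cut \emph{plausible} if it is within a factor $1.01$ of minimum in some $g\in\cK$. We skip a level if $\cK$ is empty.

All cuts have value at least $W_j/(Pn)$. So the weighting $h$ of Lemma~\ref{lem:window} approximates every cut of $G_j$ within a factor $1\pm\eta/4$. Hence $h\in\cK$, and $X$ is plausible.

Let $S^\circ$ be the last plausible cut in the order of~\eqref{eq:order}. Choose a member $g\in\cK$ that witnesses this, and let $\mu>0$ be its minimum cut value. Finding them takes no comparisons. Since $X\preceq S^\circ$,
\[
g(\partial X)\le1.04\,g(\partial S^\circ)\le1.04\cdot1.01\,\mu<1.1\mu .
\]
Lemma~\ref{lem:guide} now returns a minimum cut of $G$. The total number of comparisons is $\tO(n)$, and the failure probabilities sum to less than $1/n$.
\end{proof}

\bigskip
\noindent{\bf\LARGE Appendix}
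\appendix

\section{Omitted Proof from Section~\ref{sec:tools}}\label{app:sample}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Assume $F\ne\emptyset$. A \emph{particle} $(u,B,\omega)$ consists of a vertex, a nonempty vertex set and a known multiplier. It places weight $\omega w_{uv}$ on each pair $uv$ with $v\in B$. Its \emph{mass} is $\omega\,w(\{u\},B)$. Number the vertices, and start with the particles $(u,\{v>u:uv\in F\},1)$ whose sets are nonempty. Together they represent $w$ on $F$. Perform $\ell=\lceil\log r\rceil$ stages, each as follows.
\begin{enumerate}
\item Split every particle with $|B|>1$ by halving $B$. This leaves $N\le2m$ particles, with a vector of masses $x$.
\item Use Theorem~\ref{thm:compress} to find a subspace $L'\subseteq\RR^N$, of dimension at most $k=O(\log^3n)$, containing a vector $\tilde x$ with $\|\tilde x-x\|_\infty\le\tau:=M/(2m^2)$.
\item Let $s_b=\max\{|y_b|:y\in L',\|y\|_1\le1\}$, and let $q$ be the distribution proportional to $s_b+k/N$. Draw $m$ independent particles from $q$. Divide the multiplier of each drawn copy of $b$ by $mq_b$.
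\end{enumerate}
By Fact~\ref{fact:basis}(ii), $q_b\ge s_b/(2k)$ and $q_b\ge1/(4m)$. Multipliers therefore stay at most $4^\ell\le4r^2$. As $M\ge n^{-20}W$ and $m\le n^6$, step 2 needs Theorem~\ref{thm:compress} only with an absolute constant $c$.

Suppose that the total mass before a stage is at most $2M$. Every new particle then has mass
\[
\frac{x_b}{mq_b}\le\frac{s_b\|\tilde x\|_1+\tau}{mq_b}\le\frac{2k(2M+2m\tau)}m+4\tau\le\xi:=\frac{6kM}m .
\]
Let $Z_i$ be the weight placed on $F'$ after $i$ stages. Given such a history, $Z_{i+1}$ has mean $Z_i$ and is a sum of independent variables in $[0,\xi]$. Put $\theta'=\theta/(2\ell)$. By Bernstein's inequality, except with probability $2e^{-s}$,
\[
|Z_{i+1}-Z_i|\le\sqrt{2\xi sZ_i}+\xi s\le\theta'Z_i+2\xi s/\theta'.
\]
Iterating, except with probability $2\ell e^{-s}$, we have
\begin{equation}\label{eq:iterate}
|Z_i-Z_0|\le\theta Z_0+8\ell^2\xi s/\theta
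\end{equation}
for every $i$ such that the total mass was at most $2M$ before each of the first $i$ stages.

Let $\cE$ be the event that the total mass never exceeds $2M$. Take $\Lambda=Ck\log^3n$ with $C$ large. Apply~\eqref{eq:iterate} with $F'=F$, $\theta=1/2$ and $s=\Theta(\log n)$. Since $m\ge\Lambda$, this gives $\Pr[\cE]\ge1-n^{-10}$.

After the last stage, every particle is a single pair. Compress their masses once more, to accuracy $\tau$, and adjoin the all-ones vector to the resulting subspace. The enlarged space contains $\tilde x+\tau\mathbf 1$. This vector is at least $x$ in each coordinate, and exceeds it by at most $2m\tau=M/m$ in total. Add up the coordinates that belong to the same pair. This defines $L$ and $h\ge0$, with $d=k+1$.

Part (i) is immediate. Part (ii) follows from~\eqref{eq:iterate} with $s=t+\ln(2\ell)$. We used Theorem~\ref{thm:compress} a total of $\ell+1$ times, each time on at most $2m$ pairs of sets.
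\end{proof}

\section{Omitted Proof from Section~\ref{sec:contract}}\label{app:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
View $D$ as a symmetric matrix with zero diagonal. Averaging over all $S$ shows that the sum $t$ of all pair weights has $|t|\le2\delta$. If $x$ is the $\pm1$ vector of a set $S$, then $|x^\top Dx|=|2t-4D(\partial S)|\le8\delta$. By multilinearity, this bound holds on all of $[-1,1]^N$. Polarization gives $|x^\top Dy|\le16\delta$ for $x,y\in[-1,1]^N$.

Number the points so that every part in the process is an interval. Let $A_b$ be the smaller side of split $b$. If two of the sets $A_b$ meet, then one lies in the other and has at most half its size. So for each $i$, the sets $A_b$ with $2^i\le|A_b|<2^{i+1}$ are disjoint. Write each $B_b$ as a disjoint union of dyadic intervals, with at most two of each length.

Fix $i$, a dyadic length, and a choice of the first or second interval of that length. For each split $b$ in size class $i$, let $I_b$ be the corresponding interval, omitting $b$ if there is none. Give each dyadic interval $I$ of this length an independent uniform sign $s_I$. Set
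\[
y=\sum_Is_I\mathbf 1_I,\qquad x=\sum_b\operatorname{sign}\bigl(D(A_b,I_b)\bigr)\,s_{I_b}\mathbf 1_{A_b}.
\]
Both vectors lie in $[-1,1]^N$. Thus $\sum_b|D(A_b,I_b)|=\EE[x^\top Dy]\le16\delta$. Sum over the $O(\log^2N)$ choices.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:main}}\label{app:guide}

\begin{proof}[Proof of Lemma~\ref{lem:guide}]
We follow~\cite{Kar00,MN20,GMW21}. By the Nash-Williams--Tutte theorem (see~\cite{Kar00}), $g$ has a fractional packing of spanning trees of total weight $\mu/2$. A tree drawn from this packing has at most $2.2$ edges in $\partial X$ on average, and always at least one. So it has at most two with probability at least $0.4$. Draw $O(\log n)$ trees, process each as follows, and return the best cut seen.

For a tree edge $e$, let $S_e$ be the cut obtained by deleting $e$. Comparing all these cuts handles the case where $X$ crosses one tree edge.

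Call two tree edges $e,e'$ \emph{partners} if $g(\partial(S_e\triangle S_{e'}))\le1.1\mu$. If $X$ crosses exactly two tree edges, then they are partners. Since $g(\partial S_e)$ and $g(\partial S_{e'})$ are at least $\mu$, partners satisfy
\[
2g(\partial S_e\cap\partial S_{e'})\ge g(\partial S_e)+g(\partial S_{e'})-1.1\mu\ge0.9\,g(\partial S_e).
\]
Take a heavy-path decomposition. It partitions the tree edges into paths, so that the tree path between any two vertices shares edges with $O(\log n)$ of them. A pair lies in $\partial S_{e'}$ exactly when its tree path uses $e'$. So any heavy path containing a partner of $e$ is used by at least a $0.45$ fraction of the $g$-weight of $\partial S_e$. Hence $e$ has partners in only $O(\log n)$ heavy paths.

For each two distinct heavy paths, form a subproblem. Its rows are the edges of the first path with a partner in the second, and its columns are defined symmetrically. For pairs within one heavy path, halve the path recursively, taking the two halves as rows and columns. Every pair of partners occurs in a subproblem. The total number of rows and columns is $O(n\log n)$. All of this is computed from $g$ alone.

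In a subproblem, the rows and columns lie on edge-disjoint tree paths $Q$ and $Q'$. For a row $e$, let $A_e$ be the side of $e$ that avoids $Q'$. For a column $e'$, let $B_{e'}$ be the side of $e'$ that avoids $Q$. These sets are disjoint, and $A_e\cup B_{e'}$ is the cut that crosses exactly the tree edges $e$ and $e'$. The sets $A_e$ form at most two chains, one on each side of the vertex of $Q$ nearest to $Q'$. The same holds for the sets $B_{e'}$.

Take chains $A_1\subset\dots\subset A_a$ and $B_1\subset\dots\subset B_b$, and put $H_{ij}=w(\partial(A_i\cup B_j))$. Submodularity of the \emph{true} cut function gives
\[
H_{ij}+H_{i'j'}\le H_{ij'}+H_{i'j}\qquad(i<i',\ j<j').
\]
So the position of the leftmost minimum of a row is nondecreasing in the row. Scan the middle row and recurse on the two remaining rectangles. This finds the smallest entry with $O((a+b)\log n)$ comparisons. Over all subproblems and trees, we use $O(n\log^3n)$ comparisons.
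\end{proof}

\end{document}
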